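\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\kb}{\overline k}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Car}{\mathscr C}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TCz}{\mathsf{TC}^0}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
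\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}

\title{The Genus of a Curve in the Counting Hierarchy\\
and Desingularization in Constant Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews, Garg, and Schost showed that the solutions of a polynomial system
can be counted in the Counting Hierarchy ($\CH$). By a reduction of
B\"urgisser and Lotz, this also gives the genus of a smooth projective
curve. For a singular curve, the genus depends on a resolution of the
singularities. The published algorithms for it either proceed through many
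dependent rounds or use general linear algebra, and neither approach gives
a bound in $\CH$.

We show that the geometric genus of an irreducible curve given by
arithmetic circuits, in any number of variables and with arbitrary
singularities, is computable in $\FP^{\CH}$. This holds over $\Q$ and over
every finite field. The result follows from a parallel algorithm for plane
curves: their normalization and genus, and over $\Q$ their Puiseux
expansions, are computable by uniform constant-depth threshold circuits of
polynomial size. We use a finite map to move all singular points into one
fiber, and obtain the regular differentials along that fiber by applying a
single explicit operator to a list of monomials. In characteristic zero or
large characteristic this is a polynomial in the Euler derivation. In
small characteristic it is a power of the Cartier operator, which also
covers wild ramification.
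\end{abstract}

\section{Introduction}\label{sec:intro}

The genus is the basic birational invariant of an algebraic curve. It
decides whether the curve has a rational parametrization, and it governs
the number of its rational points. For a smooth plane curve of degree $d$
it equals $(d-1)(d-2)/2$. Each singular point lowers this value by an
amount that is classically found by resolving the singularity.

Resolution is an iterative process. Consider
\begin{equation}\label{eq:running}
  f(x,y)=(y-x)^2-x^5,\qquad\text{with roots}\qquad y=x\pm x^{5/2}.
\end{equation}
The Newton--Puiseux algorithm first finds the term $x$ and subtracts it.
Only then does it see the exponent $5/2$, which shows that the curve has
one branch at the origin and not two. In general there can be polynomially
many such steps, each depending on the one before. Blowing up points and
enlarging orders have the same shape.

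This matters when the curve lies in a space of large dimension. Its degree
can then be exponential in the input length, and a polynomial-time
algorithm for plane curves gives only an exponential-time bound. Andrews,
Garg, and Schost~\cite{AGS26} recently moved Hilbert's Nullstellensatz from
$\PSPACE$ into the Counting Hierarchy by computing resultants in constant
depth. Several other problems of computational algebraic geometry have
followed~\cite{BSTW26,AHPS26,AGOS26,Mei26}. We ask whether the genus
belongs on this list. Throughout, $k$ is $\Q$ or a finite field.

\begin{problem}[Geometric genus]\label{prob:genus}
Given arithmetic circuits for $f_1,\ldots,f_m\in k[X_1,\ldots,X_N]$ whose
zero set in $\kb^N$ is promised to be an irreducible curve $C$, compute the
genus of the smooth projective model of $C$.
\end{problem}

The curve may be singular, and the equations need not generate its ideal.
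Since $\CH$ is the exponential analogue of uniform $\TCz$, the natural way
to solve Problem~\ref{prob:genus} in $\CH$ is to resolve plane curves in
constant depth. We call $f\in k[x,y]$ \emph{admissible} if it is monic of
positive degree in $y$ and $\Res_y(f,f_y)\ne0$.

\begin{problem}[Normalization]\label{prob:norm}
Given an admissible $f$ in dense representation, compute generators of the
integral closure $\OO$ of $k[x,y]/(f)$ in its total ring of fractions.
\end{problem}

\subsection{Our Contributions}

Our first result places the genus in the Counting Hierarchy.

\begin{theorem}\label{thm:ch}
Problem~\ref{prob:genus} can be solved in polynomial time with an oracle at
a fixed level of $\CH$. This holds over $\Q$, and over finite fields with
the field given as part of the input.
\end{theorem}

\begin{remark}[Lower bound]
Over $\Q$ the problem is $\#\mathsf P$-hard
(Proposition~\ref{prop:hard}). So the oracle cannot be taken from the
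polynomial hierarchy unless that hierarchy collapses.
\end{remark}

\begin{corollary}\label{cor:apps}
For curves given as in Problem~\ref{prob:genus}, the following can be
decided in $\CH$.
\begin{enumerate}
\item \textbf{Parametrizability.} Whether $C$ has a rational
parametrization over $\kb$.
\item \textbf{Finiteness of rational points.} For $k=\Q$, whether $C$ has
only finitely many points over each number field.
\end{enumerate}
\end{corollary}

The first property says that the genus is zero. By Faltings' theorem, the
second says that it is at least two.

Our second result solves Problem~\ref{prob:norm} in constant depth. One
additional function always suffices.

\begin{theorem}\label{thm:norm}
Let $f\in k[x,y]$ be admissible of total degree at most $d$, and suppose
that $k$ has at least $12d^{18}$ elements. In uniform $\TCz$ one can
compute a rational function $W$ on the curve $f=0$ such that
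\[
  \OO=k[x,y,W].
\]
Moreover, the $2n$ functions $y^i$ and $W^i$ with $0\le i<n=\deg_yf$
generate $\OO$ as a $k[x]$-module.
\end{theorem}

Thus $(x,y,W)$ embeds the desingularization as a smooth curve in $\A^3$.
The algorithm is deterministic, factors no polynomials, and makes no
assumption on the characteristic.

\begin{remark}[Small fields]
For a smaller finite field, Theorem~\ref{thm:norm} applies over an
extension of logarithmic degree. Such an extension can itself be
constructed in $\TCz$; see Section~\ref{sec:inputs}.
\end{remark}

The same construction gives the genus and the local parametrizations of a
plane curve.

\begin{theorem}\label{thm:genus}
The geometric genus of an absolutely irreducible $f\in k[x,y]$, given in
dense representation, is computable in uniform $\TCz$.
\end{theorem}

\begin{theorem}\label{thm:puiseux}
Given an admissible $f\in\Q[x,y]$ and a precision $M$ in unary, the
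following data can be computed in uniform $\TCz$. For each $e\le\deg_yf$
they consist of a squarefree $h_e\in\Q[Z]$ and elements
$\gamma_e,a_{e,0},\ldots,a_{e,M}$ of $\Q[Z]/(h_e)$. The roots $\zeta$ of
$h_e$ correspond bijectively to the branches above $x=0$ with ramification
index $e$, and the branch of $\zeta$ has a local parameter $s$ with
\[
  x=\gamma_e(\zeta)s^e,\qquad
  y\equiv\sum_{i=0}^Ma_{e,i}(\zeta)s^i\pmod{s^{M+1}}.
\]
\end{theorem}

\subsection{Related work}

\paragraph{Sequential algorithms.}
Chistov~\cite{Chi86} showed that the Newton--Puiseux algorithm runs in
polynomial time. Teitelbaum~\cite{Tei90} and Kozen~\cite{Koz94} gave
polynomial bounds for resolving plane curves. The form of the output in
Theorem~\ref{thm:puiseux} follows Duval's rational Puiseux
expansions~\cite{Duv89}. Poteaux and Weimann~\cite{PW21} compute the genus
with an expected $\widetilde O(d^3)$ field operations in characteristic
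zero or greater than $d$. Integral bases are computed by the algorithms of
Trager~\cite{Tra84} and van Hoeij~\cite{vH94}; Abelard~\cite{Abe20}
analyzes these and a faster method. In all of these algorithms the number
of dependent rounds grows with the input. We reduce the depth to a
constant, at the price of a much larger polynomial size.

\paragraph{Differential operators.}
The closest earlier approach to the genus is that of Cormier, Singer,
Trager, and Ulmer~\cite{CSTU02}. In characteristic zero, they read it from
the local exponents of the minimal linear differential equation satisfied
by the roots of $f$. Finding that equation is a problem of linear algebra.
With parallel linear algebra this leads to $\NC$ for plane curves and to
polynomial space for Problem~\ref{prob:genus}. We know of no better
published bound for either problem. Our operator also acts through local
exponents, but it is written down in advance, so there is no linear system
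to solve.

\paragraph{Frobenius methods.}
Leonard and Pellikaan~\cite{LP03} and Singh and Swanson~\cite{SS09} compute
integral closures in characteristic $p$ by iterating a kernel computation
for the Frobenius map. We use an image of the Cartier operator instead.
The fact behind Section~\ref{sec:cartier} is the case of curves of the
known description of the parameter test module by Frobenius traces; see,
for example,~\cite{BST15}. We prove the quantitative form that we need, and
evaluate the operator with the formula of St\"ohr and Voloch~\cite{SV87}.

\paragraph{Constant depth and the Counting Hierarchy.}
Andrews and Wigderson~\cite{AW24} computed resultants, greatest common
divisors, and squarefree decompositions in constant arithmetic depth.
Explicit implicit-function formulas~\cite{Fur67,Sok09} were brought to this
setting by Bhattacharjee et al.~\cite{BKRRSS25} and in~\cite{AGS26}.
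Section~\ref{sec:tools} collects Boolean versions of these tools.
B\"urgisser and Lotz~\cite{BL07} reduced the Hilbert polynomial of a smooth
equidimensional projective variety to counting solutions. Together
with~\cite{AGS26}, this gives the genus of a smooth complex projective
curve in $\FP^{\CH}$, but it does not cover singular curves. Andrews, Garg,
Oliveira, and Schost~\cite{AGOS26} carry out further geometric computations
in $\CH$ by means of Chow forms.

To obtain a plane model we use the perturbed resultants of
Canny~\cite{Can90} and Ierardi~\cite{Ier89}, in the form of~\cite{AGS26}.
We apply them to a system that depends on a point of a line and then take
nested trailing coefficients, as Agarwal, Hari, Pandey, and
Shukla~\cite{AHPS26} do for approximate satisfiability.

\section{Proof Ideas}

\subsection{Normalization in constant depth}

Let $R=k[x,y]/(f)$. The proof has three steps.

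\paragraph{1. Moving the singular points into one fiber.}
Put $t=x\Res_y(f,f_y)$. This function is a finite map from the curve to
the line, and all singular points of the affine curve lie over $t=0$. We
can therefore treat them together without finding them. Since
$t\OO\subseteq R$, the unknown ring $\OO$ lies between the known modules
$R$ and $t^{-1}R$. Along each branch, it consists of the elements of
$t^{-1}R$ whose expansions have no polar part.

\paragraph{2. Removing polar parts without computing them.}
The Euler derivation $\theta=t\,d/dt$ multiplies $t^\alpha$ by $\alpha$.
The exponents that can occur in a polar part are fractions with small
denominators, so they belong to a known list of polynomial length. Let $B$
be a polynomial that vanishes on this list. Then $B(\theta)$ deletes the
polar part on every branch, whatever its coefficients are, and rescales
the terms of positive exponent by nonzero constants.

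\begin{example}\label{ex:euler}
In~\eqref{eq:running}, use $x$ in place of $t$ for simplicity. The function
$y/x^2=x^{-1}\pm x^{1/2}$ has a pole. With $\theta=x\,d/dx$,
\[
  (\theta+1)\frac{y}{x^2}=\pm\frac32x^{1/2}=\frac32\cdot\frac{y-x}{x^2}.
\]
This function generates the integral closure. The operator has subtracted
the term $x$ from $y$, although it was built without knowing that term.
\end{example}

The operator $B(\theta)$ has large order. But high derivatives of an
algebraic function are its Taylor coefficients at a generic point, and
these are given by a closed formula of constant depth.

In small characteristic the exponents collide modulo $p$, and Puiseux
expansions may not exist. There we use the Cartier operator $\Car$, which
divides exponents by $p$. On each branch, $R\,dx$ contains all
differentials of sufficiently high order. A suitable power of $\Car$
carries these onto all regular differentials.

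\begin{example}\label{ex:cartier}
For the cusp $x=s^2$, $y=s^3$ in characteristic $3$, we have
$x^2y\,dx=2s^9\,ds/s$. Hence $\Car^2(x^2y\,dx)=2\,ds$, which generates the
regular differentials.
\end{example}

\paragraph{3. Reading off the genus and the normalization.}
Both methods produce a list of differentials that takes all possible values
and first derivatives at the points over $t=0$. A generic combination of
them has no zero at these points. Comparing it with $dx$ gives the total
ramification of $x$, and hence the genus. The ratio of two generic
combinations separates the points and is a local parameter at each of them
after subtracting its value. This ratio is essentially $W$. Polynomially
many combinations suffice, and norms tell us which ones are generic.

\subsection{The genus in the Counting Hierarchy}

We project $C$ to the plane and apply the constant-depth algorithm to an
equation of exponential degree. A power of this equation is a trailing
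coefficient of a multivariate resultant, so its bits can be computed in
$\CH$. We never have to certify that a projection is birational. No
projection increases the genus and some projection preserves it, so we take
the maximum over a finite family.

\section{Preliminaries}\label{sec:prelim}

\subsection{Plane curves, places, and differentials}\label{sec:curves}

Fix an admissible $f$ of total degree at most $d$ and degree $n$ in $y$.
Let $p\ge0$ be the characteristic of $k$, and put
\[
  R=k[x,y]/(f),\qquad A=k(x)[y]/(f),\qquad
  \Delta(x)=x\Res_y(f,f_y).
\]
Then $A$ is a product of separable extensions of $k(x)$, and $\OO$ is the
integral closure of $k[x]$ in $A$. We write $\Nm$ for the norm from $A$ to
$k(x)$, and $t$ for $\Delta(x)$ viewed as an element of $A$. Set
\[
  D=\deg\Delta,\qquad E=nD,\qquad\text{so that}\qquad
  1\le D\le d^2,\quad 1\le E\le d^3.
\]

A bar denotes extension of scalars to $\kb$. Since $k$ is perfect,
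$\overline\OO$ is the coordinate ring of a smooth affine curve, which may
be disconnected. We call its points \emph{places}. For a place $P$, let
$\OO_P$ be the local ring, $\mm_P$ its maximal ideal, and $\Omega_P$ the
module of regular differentials. Let $\Sigma$ be the set of zeros of $t$,
and put $e_P=\ord_Pt$. The map $t$ is finite of degree $E$. So $\Sigma$
meets every component of the curve, and $\sum_{P\in\Sigma}e_P=E$.

We use the standard facts on the different~\cite[Chapter~III]{Ser79}. Its
exponent at $P$ is $\ord_P(dx)$, it contains $f_y$, and $f_y\OO\subseteq R$.
Since $t\in f_yR$, we get
\begin{equation}\label{eq:conductor}
  t\OO\subseteq R,\qquad 0\le\ord_P(dx)\le e_P\quad\text{for every place }P.
\end{equation}
In particular, $dx$ has no zeros outside $\Sigma$. For a unit $u\in A$,
define
\[
  \nu(u)=\sum_{P\in\Sigma}\ord_Pu,\qquad\text{and put}\qquad
  \dd=\sum_{P\in\Sigma}\ord_P(dx).
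\]
Then $\nu(u)$ is the sum of the orders of $\Nm(u)$ at the distinct roots of
$\Delta$.

Let $S$ be the localization of $k[x]$ at the polynomials prime to $\Delta$,
and let $\OO_S=\OO\otimes S$. Suppose that $w\in\OO_S$ has characteristic
polynomial $\chi_w\in S[T]$ and that $\chi_w'(w)$ is a unit of $A$. The
discriminant of $S[w]$ is the discriminant of $\OO_S$ times the square of
the index. Therefore
\begin{equation}\label{eq:index}
  \nu\bigl(\chi_w'(w)\bigr)=\dd+2\dim_k\bigl(\OO_S/S[w]\bigr).
\end{equation}

\subsection{Complexity theoretic inputs}\label{sec:inputs}

\paragraph{Encodings.}
A finite field is given as $\F_p[z]/(\varphi)$, with $p$ in binary and
$\varphi$ monic and irreducible. We store elements of $k$ as unreduced
fractions over $\Z$ or over $\F_p[z]/(\varphi)$, so we need neither integer
gcds nor modular inverses. An element of a ring such as $A$ or $\Q[Z]/(h)$
is stored as a fraction of two polynomials whose denominator represents a
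unit. Polynomials are dense, except for the input of
Problem~\ref{prob:genus}. The circuits in that problem have no divisions.

\paragraph{Threshold circuits.}
By $\TCz$ we mean the functions computed by DLOGTIME-uniform threshold
circuits of constant depth and polynomial size. This class is closed under
composition and under polynomially many parallel calls. It contains
iterated addition, iterated multiplication, and division with remainder of
integers~\cite{HAB02}.

Suppose that $k$ has fewer than $b$ elements, where $b$ is polynomial in
the input length. Then it has an extension of size between $b$ and $b^2$.
A defining polynomial for this extension, and a root of $\varphi$ in it,
can be found in $\TCz$ by testing all candidates and all their possible
divisors in parallel.

\paragraph{The Counting Hierarchy.}
The levels of $\CH$ are $\mathsf P$, $\mathsf{PP}$,
$\mathsf{PP}^{\mathsf{PP}}$, and so on. Call a family of strings of length
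$2^{\poly(L)}$, indexed by inputs of length $L$, \emph{$\CH$-explicit} if
the bit at a position given in binary is computable at a fixed level of
$\CH$. We use two known results.

\begin{lemma}[{\cite[Section~4]{ABKM09}, \cite[Section~6]{AGS26}}]
\label{lem:scale}
A $\TCz$ function maps $\CH$-explicit strings to $\CH$-explicit strings.
\end{lemma}

\begin{theorem}[{\cite[Sections~5 and~6]{AGS26}}]\label{thm:ags}
Given $N+1$ forms in $N+1$ variables, whose coefficients are polynomials
over $k$ in a bounded number of parameters, the coefficient list of their
resultant is $\CH$-explicit.
\end{theorem}

\paragraph{Trailing coefficients.}
For a nonzero polynomial $F$, we write $\tc_\varepsilon F$ for the
coefficient of the lowest power of $\varepsilon$ that occurs in $F$. This
operation is multiplicative.

\subsection{Polynomial arithmetic in constant depth}\label{sec:tools}

The operations below are known; see~\cite{HAB02,AW24,AGS26}. We include
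short proofs to cover our encodings and all characteristics.

\begin{lemma}\label{lem:tools}
For polynomials over $k$ in a bounded number of variables, the following
are in $\TCz$. Precisions and the integer $\mu$ are given in unary.
\begin{enumerate}
\item Iterated sums and products, zero tests, derivatives, substitution,
and division with remainder by a univariate polynomial.
\item For $F$ monic in $Y$ and any $G$, the product
$\prod_{F(\beta)=0}G(\beta)$ over the roots $\beta$ of $F$ in $Y$, counted
with multiplicity.
\item For $0\ne h\in k[x]$ and $g\in k[V][x]$, a factorization $h=h_0h_1$
in which $g$ vanishes at every root of $h_0$ and at no root of $h_1$.
\item Let $\Lambda$ be $A$ or $\Q[Z]/(h)$, and let $G\in\Lambda[\tau,U]$
satisfy $G(0,0)=0$ and $G_U(0,0)\in\Lambda^\times$. Then any truncation of
the series $\phi\in\tau\Lambda[[\tau]]$ with $G(\tau,\phi)=0$.
\item For $p\nmid\mu$, and a polynomial monic in $Y$, deciding whether it
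is the $\mu$-th power of a monic polynomial, and finding that polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pass to a common denominator and lift the coefficients to $\Z[z]$.
Kronecker substitution turns sums and products into integer operations. To
divide by a univariate polynomial, reverse it and invert it as a truncated
geometric series. In particular we can reduce modulo $\varphi$, and then
modulo $p$.

(ii) Scaling $Y$ and $G$ clears the denominators and keeps $F$ monic. Lift
both polynomials to integer coefficients. If
$\widetilde F(T)=\prod_\beta(1-\beta T)$, then
$-T\widetilde F'/\widetilde F=\sum_{i\ge1}T^i\sum_\beta\beta^i$. This gives
the power sums of the roots, and hence $s_j=\sum_\beta G(\beta)^j$. The
required product is, up to sign, the coefficient of $T^{\deg_YF}$ in
\[
  \prod_\beta\bigl(1-G(\beta)T\bigr)=\exp\Bigl(-\sum_{j\ge1}s_jT^j/j\Bigr).
\]
It has integer coefficients, so the divisions by integers are exact.
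Finally, reduce it back to $k$.

(iii) By (ii) we can compute
\[
  \tc_\varepsilon\prod_{h(\alpha)=0}\bigl(g(\alpha)(T-\alpha)+\varepsilon\bigr)
  =\prod_{\substack{h(\alpha)=0\\ g(\alpha)\ne0}}g(\alpha)(T-\alpha).
\]
Any nonzero coefficient of this polynomial with respect to $V$ can serve as
$h_1(T)$. Then $h_0=h/h_1$.

(iv) Put $H=U-G/G_U(0,0)$. The formula
\[
  \phi=\sum_{j\ge1}[U^{j-1}]\,(1-H_U)H^j
\]
holds over every commutative ring~\cite{Fur67,Sok09}. Since $H$ lies in the
ideal $(\tau,U^2)$, the $j$-th term has order at least $(j+1)/2$ in $\tau$.
So the first $2M$ terms determine $\phi$ modulo $\tau^{M+1}$. Now apply (i).

(v) Write the reversed polynomial as $1+G$. The only candidate for the
reversed root is the truncation of $\sum_j\binom{1/\mu}{j}G^j$. This makes
sense over $k$, because $\mu^{2j}\binom{1/\mu}{j}$ is an integer. Test the
candidate by raising it to the power $\mu$.
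\end{proof}

By (ii), we can compute norms and characteristic polynomials in $A$. For
$w=g/h$ they are $\Nm(g)/\Nm(h)$ and $\Nm(hT-g)/\Nm(h)$. So we can test
whether $w$ is a unit. If it is, we obtain $\nu(w)$ by applying (iii) to
$\Nm(g)$ and $\Nm(h)$, with $\Delta$ as the second polynomial, and
comparing degrees.

\section{Regular differentials in one step}\label{sec:diff}

\begin{definition}
Elements $u_0,\ldots,u_{m-1}\in A$ form a \emph{spanning family} if each
$u_j\,dx$ is regular at every $P\in\Sigma$, and the images of these
differentials span the $\kb$-vector space
\[
  J=\bigoplus_{P\in\Sigma}\Omega_P/\mm_P^2\Omega_P.
\]
\end{definition}

\begin{theorem}\label{thm:span}
Given an admissible $f$, a spanning family with $m\le12E^4$ can be computed
in $\TCz$.
\end{theorem}

We treat large and small characteristic separately.

\subsection{Characteristic zero or large characteristic}\label{sec:euler}

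Assume that $p=0$ or $p>3E^2$. Then $\Delta'\ne0$, so
\[
  \theta=\frac{\Delta}{\Delta'}\frac{d}{dx}=t\frac{d}{dt}
\]
is a derivation of $A$. For $P\in\Sigma$, the integer $e=e_P\le E$ is
invertible in $k$. Hence the completion at $P$ has a local parameter $s$
with $t=s^e$, and $\theta(s^i)=(i/e)s^i$. Define
\[
  B(Z)=\prod_{e=1}^{E}\prod_{i=0}^{e}(eZ+i).
\]
Its degree is $E(E+3)/2\le2E^2$.

\begin{lemma}\label{lem:euler}
For $0\le a<4D$ and $0\le b<n$, define $u_{ab}\in A$ by
\[
  u_{ab}\,dx=B(\theta)\!\left(\frac{x^ay^b}{t}\right)\frac{dt}{t}.
\]
These $4E$ elements form a spanning family.
\end{lemma}

\begin{proof}
Fix $P\in\Sigma$ and write $e=e_P$. The operator $B(\theta)$ multiplies
$s^i$ by $B(i/e)$, which is zero for $-e\le i\le0$. So $B(\theta)$ maps
$t^{-1}\overline R$ into $\mm_P$. As $dt/t=e\,ds/s$, each $u_{ab}\,dx$ is
regular at $P$. Multiplication by $dt/t$ identifies $J$ with
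$J'=\bigoplus_{P\in\Sigma}\mm_P/\mm_P^3$.

For $i=1,2$, every factor of $B(i/e)$ has the form $c/e$ with an integer
$1\le c\le2E+E^2\le3E^2$. These factors are nonzero in $k$. Hence
$B(\theta)$ acts invertibly on $J'$. By the Chinese remainder theorem, each
element of $J'$ is therefore the image of $B(\theta)v$ for some
$v\in\overline\OO$.

By~\eqref{eq:conductor}, $tv\in\overline R$. Dividing its coefficients by
$\Delta^4$ gives
\[
  v=\sum_{a<4D,\ b<n}c_{ab}\frac{x^ay^b}{t}+t^3r,
  \qquad c_{ab}\in\kb,\quad r\in\overline R.
\]
The last term lies in $\mm_P^3$ for every $P\in\Sigma$, and $B(\theta)$
preserves $\mm_P^3$. So that term does not affect the image in $J'$.
\end{proof}

\begin{lemma}\label{lem:euler-compute}
The elements $u_{ab}$ of Lemma~\ref{lem:euler} can be computed in $\TCz$.
\end{lemma}

\begin{proof}
Let $M=\deg B$. The integer $M!$ is invertible in $k$. Newton's
interpolation formula and the identity
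$\binom\theta j=\frac{t^j}{j!}(d/dt)^j$ give
\[
  B(\theta)=\sum_{j=0}^M\beta_j\,\frac{t^j}{j!}\Bigl(\frac d{dt}\Bigr)^j,
  \qquad
  \beta_j=\sum_{i=0}^j(-1)^{j-i}\binom jiB(i)\in\Z.
\]
The Taylor map $v\mapsto\sum_{j\le M}\frac{\tau^j}{j!}(d/dt)^jv$ is a
homomorphism from $A$ to $A[\tau]/(\tau^{M+1})$. It sends $t$ to $t+\tau$.
So it sends $x$ to $x+\xi(\tau)$ and $y$ to $y+\eta(\xi(\tau))$, where
$\xi$ and $\eta$ are the series without constant term defined by
\[
  \Delta(x+\xi(\tau))=\Delta(x)+\tau,\qquad f(x+\tau,\,y+\eta(\tau))=0.
\]
The relevant derivatives are $\Delta'(x)$ and $f_y$, which are units of
$A$. Thus Lemma~\ref{lem:tools}(iv) computes $\xi$ and $\eta$. By
Lemma~\ref{lem:tools}(i), we then obtain
\[
  u_{ab}=\frac{\Delta'}{\Delta}\sum_{j=0}^M\beta_jt^j\,
  [\tau^j]\,\frac{(x+\xi)^a\,(y+\eta(\xi))^b}{t+\tau},
\]
expanding $1/(t+\tau)$ as a geometric series.
\end{proof}

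\subsection{Small characteristic}\label{sec:cartier}

Now assume that $0<p\le3E^2$. Let $q=p^r$ be the least power of $p$ that
exceeds $2E$. Then $q\le2Ep\le6E^3$. The Cartier operator $\Car$ acts on
the rational differentials of each component of the curve. It is additive
and satisfies $\Car(g^p\omega)=g\,\Car(\omega)$. For any local parameter
$s$ at any place,
\begin{equation}\label{eq:cartier-local}
  \Car^r\Bigl(\sum_ic_is^i\,\frac{ds}s\Bigr)
  =\sum_ic_{qi}^{1/q}s^i\,\frac{ds}s.
\end{equation}

\begin{lemma}\label{lem:cartier}
For $0\le a<2qD$ and $0\le b<n$, define $u_{ab}$ by
$u_{ab}\,dx=\Car^r(x^ay^b\,dx)$. These $2qE\le12E^4$ elements form a
spanning family.
\end{lemma}

\begin{proof}
A differential is regular at a place exactly when its expansion
in~\eqref{eq:cartier-local} involves only indices $i\ge1$. So $\Car^r$
preserves regularity.

Consider an element of $J$ with components
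$(\alpha_Ps+\beta_Ps^2)\,ds/s$. The differential
\[
  \omega_P=\bigl(\alpha_P^qs^q+\beta_P^qs^{2q}\bigr)\frac{ds}{s}
\]
has order at least $q-1\ge2E$. By~\eqref{eq:conductor}, the quotient
$\omega_P/dx$ has order at least $2E-e_P\ge e_P$. By the Chinese remainder
theorem, there is $h\in t\overline\OO$ such that $h\,dx-\omega_P$ has order
at least $2q$ at every $P\in\Sigma$. Again by~\eqref{eq:conductor},
$h\in\overline R$.

Reducing the coefficients of $h$ modulo $\Delta^{2q}$ preserves these
approximations. So we may take $h$ in the $\kb$-span of the listed
monomials $x^ay^b$. By~\eqref{eq:cartier-local}, $\Car^r(h\,dx)$ has the
prescribed image in $J$. Since $\Car^r$ is semilinear, this differential is
a $\kb$-linear combination of the $u_{ab}\,dx$.
\end{proof}

\begin{lemma}\label{lem:cartier-compute}
The elements $u_{ab}$ of Lemma~\ref{lem:cartier} lie in $A$ and can be
computed in $\TCz$.
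\end{lemma}

\begin{proof}
Define an operator on $\kb[x,y]$ by
\[
  \nabla\Bigl(\sum c_{ij}x^iy^j\Bigr)
  =\sum c_{pi+p-1,\,pj+p-1}^{1/p}\,x^iy^j.
\]
For irreducible $f$ with $f_y\ne0$, and any polynomial $h$, St\"ohr and
Voloch~\cite[Theorem~1.1]{SV87} proved that
\begin{equation}\label{eq:sv}
  \Car\Bigl(h\,\frac{dx}{f_y}\Bigr)=\nabla(f^{p-1}h)\,\frac{dx}{f_y}.
\end{equation}
This formula also holds for reducible admissible $f$. Write $f=f_1f_2$ with
$f_1$ irreducible. On the component $f_1=0$ we have
$h\,dx/f_y=f_2^{-p}\cdot f_2^{p-1}h\,dx/(f_1)_y$, and we
apply~\eqref{eq:sv} to $f_1$. Since $\nabla(g^ph)=g\nabla(h)$, iteration
gives
\[
  u_{ab}=\frac{\nabla^r\bigl(f^{q-1}f_y\,x^ay^b\bigr)}{f_y}.
\]
The operator $\nabla^r$ selects the coefficients whose two indices are
congruent to $-1$ modulo $q$, and takes their $q$-th roots. As $q$ is
polynomially bounded, it remains only to compute $q$-th roots in
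$k=\F_p[z]/(\varphi)$.

Use Lemma~\ref{lem:tools}(ii) to compute
$\psi(T,U)=\prod_{\varphi(\zeta)=0}(T-\zeta^q-U\zeta)\in\F_p[T,U]$. Since
Frobenius permutes the roots of $\varphi$, we have $\psi(T,0)=\varphi(T)$.
Differentiating $\psi(z^q+Uz,U)=0$ at $U=0$ gives
$z=-\psi_U(z^q,0)/\varphi'(z^q)$. All coefficients here lie in $\F_p$, so
\[
  z^{1/q}=-\psi_U(z,0)/\varphi'(z).
\]
The $q$-th root of any element of $k$ is obtained by substituting this
value for $z$.
\end{proof}

Lemmas~\ref{lem:euler}--\ref{lem:cartier-compute} prove
Theorem~\ref{thm:span}.

\section{From differentials to the normalization}\label{sec:norm}

Fix a spanning family $u_0,\ldots,u_{m-1}$ from Theorem~\ref{thm:span}, and
put $u(\lambda)=\sum_j\lambda^ju_j$. Assume that $k$ has at least
$12d^{18}\ge mE^2$ elements, and list a set $\Gamma$ of $mE^2$ of them.

\subsection{The genus of a plane curve}

\begin{proposition}\label{prop:different}
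In $\TCz$ one can compute $\dd$, together with $\lambda_0\in\Gamma$ such
that $u(\lambda_0)$ is a unit of $A$ and $u(\lambda_0)\,dx$ has no zero in
$\Sigma$.
\end{proposition}

\begin{proof}
Whenever $u(\lambda)$ is a unit,
\[
  \nu(u(\lambda))+\dd=\sum_{P\in\Sigma}\ord_P\bigl(u(\lambda)\,dx\bigr)\ge0,
\]
with equality exactly when $u(\lambda)\,dx$ has no zero in $\Sigma$. For
each $P\in\Sigma$, the value of $u(\lambda)\,dx$ at $P$ is a nonzero
polynomial in $\lambda$ of degree less than $m$. Since $|\Sigma|\le E$,
some $\lambda\in\Gamma$ is a root of none of these polynomials. For this
$\lambda$, the function $u(\lambda)$ is nonzero on every component, because
every component meets $\Sigma$. So it is a unit.

It follows that $-\dd$ is the minimum of $\nu(u(\lambda))$ over those
$\lambda\in\Gamma$ for which $u(\lambda)$ is a unit. We compute all these
values in parallel and let $\lambda_0$ be the first minimizer.
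\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The genus does not change when $k$ is enlarged. So, by
Section~\ref{sec:inputs}, we may assume that $|k|$ exceeds any fixed
polynomial in $\deg f$. An absolutely irreducible polynomial has a nonzero
partial derivative, and we may suppose that $f_y\ne0$. Let $n=\deg_yf$, and
let $c(x)$ be the leading coefficient in $y$. Replacing $f$ by
$c^{n-1}f(x,y/c)$ makes it admissible without changing the function field.
Let $d$ be its new total degree.

Choose $a\in k$ with $\Delta(a)\ne0$, and replace $f$ by
\[
  x^{nd}f\bigl(a+1/x,\;y/x^d\bigr).
\]
This is again an admissible polynomial with the same function field. The
new coordinate $x$ is unramified over $\infty$, so $dx$ has exactly $n$
poles, all double. Its zeros have total multiplicity $\dd$. Hence the genus
$g$ satisfies $2g-2=\dd-2n$, and Proposition~\ref{prop:different} computes
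it.
\end{proof}

\subsection{One function that resolves the curve}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
With $\lambda_0$ as in Proposition~\ref{prop:different}, put
$w(\mu)=u(\mu)/u(\lambda_0)$. The differential $u(\lambda_0)\,dx$ generates
$\Omega_P$ at each $P\in\Sigma$. So the functions $u_j/u(\lambda_0)$ lie in
$\OO_S$, and they span $\bigoplus_{P\in\Sigma}\OO_P/\mm_P^2$ over $\kb$.

Call $\mu$ \emph{good} if $w=w(\mu)$ takes distinct values at distinct
places of $\Sigma$, and $w-w(P)$ is a local parameter at each $P\in\Sigma$.
These are at most $\binom E2+E\le E^2$ conditions. By the spanning
property, each of them is the nonvanishing of a nonzero polynomial in $\mu$
of degree less than $m$. Hence $\Gamma$ contains a good $\mu$.

We claim that $S[w]=\OO_S$ when $\mu$ is good. Let $a$ be a root of
$\Delta$, and put $n_P=\ord_P(x-a)$. Then
\[
  \overline\OO/(x-a)\cong\prod_{x(P)=a}\OO_P/\mm_P^{n_P}.
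\]
This algebra has dimension $n$. The minimal polynomial of $w$ in it is
$\prod_P(T-w(P))^{n_P}$, which has degree $n$. So $w$ generates the
algebra, and the claim follows from Nakayama's lemma.

By~\eqref{eq:index}, $S[w]=\OO_S$ holds exactly when $\chi_w'(w)$ is a unit
of $A$ and $\nu(\chi_w'(w))=\dd$. We test this condition for all
$\mu\in\Gamma$ in parallel and keep the first $w$ that passes.

It remains to remove the poles of $w$ outside $\Sigma$. Write $w=g/h$ with
$g,h\in R$. Using Lemma~\ref{lem:tools}(iii), factor $\Nm(h)=h_0h_1$, where
$h_0$ divides a power of $\Delta$ and $h_1$ is prime to $\Delta$. Set
\[
  W=h_1w.
\]
This function is regular on $\Sigma$. By the Cayley--Hamilton theorem,
$\Nm(h)/h\in R$. Hence $h_0W\in R$, and $W$ is also regular outside
$\Sigma$. Thus $W\in\OO$. Since $h_1$ is a unit of $S$, we have
$S[W]=\OO_S$.

At the primes of $k[x]$ that divide $\Delta$, the powers
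$1,W,\ldots,W^{n-1}$ therefore form a local basis of $\OO$. At all other
primes, $1,y,\ldots,y^{n-1}$ form a local basis by~\eqref{eq:conductor}.
Together these functions generate $\OO$.
\end{proof}

\subsection{Puiseux expansions}

Once the curve is smooth, its branches are given by the implicit function
theorem.

\begin{proof}[Proof of Theorem~\ref{thm:puiseux}]
Compute $W$ by Theorem~\ref{thm:norm}. Let
$\Psi(x,T,U)\in\Q[x,T,U]$ be the characteristic polynomial of $W+Uy$, and
put $\chi(x,T)=\Psi(x,T,0)$. Differentiating $\Psi(x,W+Uy,U)=0$ at $U=0$
gives
\begin{equation}\label{eq:rur}
  y=-\Psi_U(x,W,0)/\chi_T(x,W).
\end{equation}
Since $\Delta(0)=0$ and $S[W]=\OO_S$, the plane curve $\chi=0$ is smooth
above $x=0$. Its points there are the branches of $f$ above $x=0$. They
correspond to the distinct roots of $\chi_0(T)=\chi(0,T)$, and the
multiplicity of a root is the ramification index of its branch.

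Fix $e$. By Lemma~\ref{lem:tools}(iii), extract the part of $\chi_0$ on
whose roots $\chi_0^{(e)}$ does not vanish. From it, extract the part on
whose roots $\sum_{i<e}V^i\chi_0^{(i)}$ vanishes. Up to a constant, the
result is $h_e^e$, where $h_e$ is monic and squarefree and its roots are
the roots of multiplicity exactly $e$. Lemma~\ref{lem:tools}(v) gives
$h_e$. If $h_e\ne1$, we continue over $\Lambda=\Q[Z]/(h_e)$, truncating all
series at order $M+2n$. An element of $\Lambda$ is zero, or a unit, exactly
when it is so at every root of $h_e$.

If $e=1$, then $\chi_T(0,Z)$ is a unit. We take $\sigma=x$ and expand $W$
in $\sigma$. If $e>1$, then $\chi_x(0,Z)$ is a unit by smoothness. We take
$\sigma=W-Z$ and expand $x$ in $\sigma$. Both expansions are instances of
Lemma~\ref{lem:tools}(iv). In both cases $x=\gamma_e\sigma^e(1+\cdots)$
with $\gamma_e\in\Lambda^\times$.

The denominator in~\eqref{eq:rur} generates the different, so it has order
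exactly $e-1$ on each of these branches. The numerator has order at least
$e-1$, because $y$ is regular. Cancelling $\sigma^{e-1}$ and inverting by a
geometric series expands $y$ in $\sigma$. Finally, compute
\[
  s=\sigma\Bigl(\frac{x}{\gamma_e\sigma^e}\Bigr)^{1/e}
\]
by the binomial series. Then $x=\gamma_es^e$. Lemma~\ref{lem:tools}(iv)
expresses $\sigma$ as a series in $s$, and we substitute this series into
the expansion of $y$.
\end{proof}

\section{The genus in the Counting Hierarchy}\label{sec:ch}

Let $L$ be the length of an instance of Problem~\ref{prob:genus}.
Introducing a variable for each gate replaces $C$ by an isomorphic curve.
So we may assume that $f_1,\ldots,f_m$ have degree at most two, with $N$
and $m$ polynomial in $L$. Fix a set $\Gamma\subseteq k$ of $mN4^N$
elements with short encodings. If $k$ is too small, we first pass to an
extension of polynomial degree. Such an extension, and an embedding of $k$
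in it, can be found in polynomial time with an $\mathsf{NP}$ oracle.

\subsection{Plane models from resultants}

Let $\kappa=(i,\lambda,c_1,\ldots,c_{N-1})$, with $1\le i\le N$ and all
other entries in $\Gamma$. For a new parameter $x$, define
\[
  \ell=\sum_{j=1}^N\lambda^{j-1}X_j,\qquad
  g_j=\sum_{l=1}^mc_j^{\,l-1}f_l\quad(j<N),\qquad
  g_N=X_i-x.
\]
Put $K=\overline{k(x)}$ and $\mathcal Z=\{z\in C(K):z_i=x\}$. If $X_i$ is
constant on $C$, this set is empty. Otherwise it is the finite set of
embeddings of the function field $\kb(C)$ in $K$ that send $X_i$ to $x$.
Now let
\[
  G_j=\varepsilon X_j^3+g_j,\qquad
  H=\sum_{l=1}^mu^{l-1}f_l+u^m(T-\ell)+\sum_{j=1}^Nu^{m+j}X_j.
\]
Homogenize the $G_j$ to degree three and $H$ to degree two. Let
$\mathscr R_\kappa\in k[x,T,u,\varepsilon]$ be their resultant.

\begin{lemma}\label{lem:model}
The resultant $\mathscr R_\kappa$ is nonzero, and
\[
  F_\kappa(x,T):=\tc_u\tc_\varepsilon\mathscr R_\kappa
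  =c(x)\prod_{z\in\mathcal Z}(T-\ell(z))^{\mu_z}
\]
with $0\ne c\in k[x]$ and integers $\mu_z\ge0$. If $z\in\mathcal Z$ is an
isolated zero of $g_1,\ldots,g_N$ in $K^N$, then $\mu_z>0$.
\end{lemma}

\begin{proof}
The leading forms $\varepsilon X_j^3$ have no common zero at infinity. By
the Poisson formula~\cite[Chapter~3, Theorem~3.4]{CLO05},
$\mathscr R_\kappa$ is, up to sign, a power of $\varepsilon$ times
$\prod_zH(z)$. The product runs over the zeros $z$ of $G_1,\ldots,G_N$ in
an algebraic closure of $K((\varepsilon))$, counted with multiplicity.
Each factor is nonzero, since it contains the term $u^mT$.

This algebraic closure is a valued field with residue field $K$. Divide
each $H(z)$, as a polynomial in $u$ and $T$, by a coefficient of least
valuation, and reduce it to $K[u,T]$. By Gauss's lemma,
$\tc_\varepsilon\mathscr R_\kappa$ is the product of these reductions, up
to a factor in $K^\times$.

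If some $z_j$ has negative valuation, then so does the coefficient of
$u^{m+j}$. The reduction then does not involve $T$. Otherwise $z$ has a
residue $\bar z\in K^N$ with $g_1(\bar z)=\cdots=g_N(\bar z)=0$, and the
reduction is a nonzero multiple of $H(\bar z)$. If some $f_l(\bar z)$ is
nonzero, then $\tc_uH(\bar z)$ is a constant. If none is, then
$\bar z\in\mathcal Z$ and $\tc_uH(\bar z)=T-\ell(\bar z)$. This proves the
formula, with $c$ the leading coefficient of $F_\kappa$ in $T$.

Finally, let $\bar z\in\mathcal Z$ be an isolated zero of the $g_j$. The
$N$ equations $G_j=0$ in the $N+1$ variables $(X,\varepsilon)$ define a set
of dimension at least one at $(\bar z,0)$. This point is isolated in the
fiber $\varepsilon=0$. So it lies on a curve in that set along which
$\varepsilon$ is not constant. A branch of this curve gives a zero $z$ with
residue $\bar z$.
\end{proof}

Call $\kappa$ \emph{useful} if $\deg_TF_\kappa>0$. In that case $X_i$ is
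not constant on $C$. Let $g_\kappa$ be the genus of the subfield
$\kb(X_i,\ell)$ of $\kb(C)$.

\begin{lemma}\label{lem:max}
The genus of $C$ is the maximum of $g_\kappa$ over all useful $\kappa$.
\end{lemma}

\begin{proof}
A function field of one variable over $\kb$ has genus at least that of any
nonconstant subfield. This follows from the Riemann--Hurwitz formula and
the invariance of the genus under purely inseparable extensions. So it
suffices to find a useful $\kappa$ with $\kb(X_i,\ell)=\kb(C)$.

Choose $i$ with $dX_i\ne0$ on $C$. Then $\kb(C)$ is separable over
$\kb(X_i)$. Its degree is $|\mathcal Z|$, which is at most $2^N$ by
B\'ezout's inequality. Each pair of points of $\mathcal Z$ has equal values
of $\ell$ for fewer than $N$ choices of $\lambda$. So some
$\lambda\in\Gamma$ makes $\ell$ injective on $\mathcal Z$, and $\ell$ is
then a primitive element.

Next, choose $c_1,\ldots,c_{N-1}$ in turn so that $V(g_1,\ldots,g_j)$ has
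pure dimension $N-j$ over $\kb$. At step $j\le N-1$, the set
$V(g_1,\ldots,g_{j-1})$ has at most $2^N$ components, each of dimension at
least two. None of them lies in $C$. So each of them lies in $V(g_j)$ for
fewer than $m$ values of $c_j$, and $\Gamma$ contains a value that avoids
all of these. Now $V(g_1,\ldots,g_{N-1})$ has dimension one, and its fiber
over the transcendental value $X_i=x$ is finite. Every point of
$\mathcal Z$ is therefore an isolated zero of $g_1,\ldots,g_N$. By
Lemma~\ref{lem:model}, $\kappa$ is useful.
\end{proof}

\subsection{The final computation}

\begin{lemma}\label{lem:extract}
Given $\mathscr R_\kappa$ in dense representation, one can decide in
$\TCz$ whether $\kappa$ is useful, and if so compute $g_\kappa$.
\end{lemma}

\begin{proof}
Zero tests give $F_\kappa$, its degree $n'$ in $T$, and its leading
coefficient $c$. Suppose that $n'>0$, and put
$\widehat F=c^{n'-1}F_\kappa(x,y/c)$. This polynomial is monic in $y$. By
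Lemma~\ref{lem:model}, all its roots are conjugates of $c\ell$ over
$\kb(x)$. Hence $\widehat F=f^\mu$ for some $\mu\ge1$, where $f$ is the
minimal polynomial of $c\ell$ over $\kb(x)$. By Gauss's lemma,
$f\in\kb[x,y]$ and $f$ is absolutely irreducible. It is fixed by the Galois
group of the perfect field $k$, so $f\in k[x,y]$. Its genus is $g_\kappa$.

If $p=0$, then $\mu$ is the largest integer for which $\widehat F$ is a
$\mu$-th power. We find $\mu$ and $f$ by running
Lemma~\ref{lem:tools}(v) for all $\mu\le n'$ in parallel.

If $p>0$, write $\mu=p^a\mu'$ with $p\nmid\mu'$. Then $p^a$ is the largest
power of $p$ that divides all exponents in $\widehat F$. Dividing the
exponents by $p^a$ gives $\widetilde f^{\,\mu'}$, where $\widetilde f$ is
obtained by raising each coefficient of $f$ to the power $p^a$. This is an
automorphism of $\kb$, so $\widetilde f$ is absolutely irreducible and has
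the same genus as $f$. We recover $\widetilde f$ as before, trying only
exponents prime to $p$.

In both cases, Theorem~\ref{thm:genus} now gives $g_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Each $\kappa$ has an encoding of length polynomial in $L$. By
Theorem~\ref{thm:ags}, the dense representation of $\mathscr R_\kappa$ is
$\CH$-explicit, uniformly in the instance and in $\kappa$. By
Lemmas~\ref{lem:scale} and~\ref{lem:extract}, the usefulness of $\kappa$
and the bits of $g_\kappa$ are computable at a fixed level of $\CH$. The
curve $C$ has degree at most $2^N$, so $g_\kappa\le4^N$.

The question whether some useful $\kappa$ has $g_\kappa\ge b$ adds one
existential quantifier, and so also lies at a fixed level of $\CH$. Binary
search on $b$ finds the maximum of $g_\kappa$. By Lemma~\ref{lem:max}, this
is the genus of $C$.
\end{proof}

\subsection{A counting lower bound}

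\begin{proposition}\label{prop:hard}
Over $\Q$, Problem~\ref{prob:genus} is $\#\mathsf P$-hard.
\end{proposition}

\begin{proof}
Given positive integers $a_1,\ldots,a_n$ in binary, it is
$\#\mathsf P$-hard to count the vectors $\sigma\in\{\pm1\}^n$ with
$\sum_j\sigma_ja_j=0$; this is the counting version of the partition
problem. Call this number $r$, and note that $r<2^n$. Consider the curve
\[
  X_j^2=1+jt\quad(1\le j\le n),\qquad
  Y^2=tb,\quad\text{where }\ b=\sum_ja_jX_j+4nt\sum_ja_j.
\]
The polynomials $1+jt$ are independent modulo squares. So the first $n$
equations define an irreducible cover of the $t$-line of degree $2^n$. Its
smooth projective model $C_0$ is branched over the points $-1/j$ and
$\infty$, with all ramification indices there equal to two. Its genus
$g_0$ therefore satisfies $2g_0-2=(n-3)2^{n-1}$.

The functions $b$ and $t$ have the same polar divisor on $C_0$, so $b$ has
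$2^n$ zeros. On each of the $2^n$ real arcs $X_j=\sigma_j\sqrt{1+jt}$ with
$|t|\le1/(2n)$, the function $b$ changes sign. Hence all its zeros are
simple. The zeros of $t$ are also simple, and exactly $r$ of them are
zeros of $b$. So $tb$ has odd order at exactly $2(2^n-r)>0$ places, and in
particular it is not a square.

The full system is finite and flat over the $t$-line, and its generic
fiber is a field over $\overline\Q(t)$. It thus defines an irreducible
curve. By the Riemann--Hurwitz formula, its genus is
\[
  1+(2g_0-2)+(2^n-r)=1+(n-1)2^{n-1}-r,
\]
which determines $r$.
\end{proof}

\section{Conclusion and open questions}

The singularities of a plane curve can be resolved in a constant number of
parallel steps. One operator, which depends only on the discriminant and on
degree bounds, produces the regular differentials above all singular points
at once. This gives the normalization and the genus in uniform $\TCz$ in
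every characteristic, and Puiseux expansions over $\Q$. Applied to a plane
model of exponential degree, it gives the genus of a curve in any number of
variables in $\FP^{\CH}$.

\paragraph{From generators to a basis.}
Theorem~\ref{thm:norm} gives $2n$ generators of the free module $\OO$ of
rank $n$. Passing to a triangular basis is a Hermite normal form
computation. Can such a basis be found in $\TCz$? The same question arises
for Riemann--Roch spaces, and for a rational parametrization of a curve of
genus zero.

\paragraph{The exact complexity of the genus.}
We have not tried to optimize the level of $\CH$ in Theorem~\ref{thm:ch}.
Does the genus of a singular curve reduce in polynomial time to counting
the solutions of polynomial systems, as it does for smooth
curves~\cite{BL07}?

\end{document}
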